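# Cutoff on Ramanujan graphs from the binomial theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubetzky and Peres proved that simple random walk on every non-bipartite Ramanujan graph has cutoff with a Gaussian profile. We give a one-page proof using the binomial theorem, Cauchy–Schwarz and the central limit theorem for coin tosses. It needs no nonbacktracking walk, no covering tree and no separate lower bound. The same argument determines the mixing time up to an additive constant.

## 1. Introduction

Fix $d\ge 3$. Let $G$ be a $d$-regular graph on $n$ vertices, $P$ the transition matrix of its simple random walk, and $\pi$ the uniform distribution. Put
$$
q=d-1,\qquad \rho=\frac{2\sqrt q}{d},\qquad v=\frac{d-2}{d},\qquad L=\log_q n,
$$
$$
c_d=\frac{v^{3/2}}{\rho}=\frac{(d-2)^{3/2}}{2\sqrt{d(d-1)}}.
$$
The eigenvalues of $P$ on the orthogonal complement of the constants are called *nontrivial*. The graph is *non-bipartite Ramanujan* if they all lie in $[-\rho,\rho]$. Write
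$$
D_x(t)=\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}}=\sum_y\Big(\frac1n-P^t(x,y)\Big)_+ \tag{1}
$$
and $t_{\rm mix}(\varepsilon)=\min\{t:\max_xD_x(t)\le\varepsilon\}$. Let $Z$ be a standard normal variable, and define $z_\varepsilon$ by $\mathbb P(Z>z_\varepsilon)=\varepsilon$.

**Theorem 1** (Lubetzky–Peres [9, Theorem 1]). *Fix $s\in\mathbb R$. Along any sequence of $d$-regular non-bipartite Ramanujan graphs with $n\to\infty$, and for integer times*
$$t=\tfrac d{d-2}L+(s+o(1))\sqrt L,$$
*we have $D_x(t)\to\mathbb P(Z>c_d\,s)$ uniformly in the starting vertex $x$.*

Since $D_x(t)$ is nonincreasing in $t$, it follows that
$$t_{\rm mix}(\varepsilon)=\tfrac d{d-2}L+\big(z_\varepsilon/c_d+o(1)\big)\sqrt L$$
for every $\varepsilon\in(0,1)$. In particular, the walk has cutoff.

### Previous proofs

Lubetzky and Sly [10] proved the corresponding statement for random regular graphs. They passed through the covering tree to the nonbacktracking walk. Lubetzky and Peres [9] combined that reduction with a block decomposition of the nonbacktracking operator.

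The simplest proof of the full theorem known to me is that of Bordenave and Lacoin [2], who credit Lubetzky with an independent observation of it. Closely related arguments appear in [6, 12]. That route has five ingredients:

1. Lift to the covering tree, to write $P^t$ as a mixture of nonbacktracking kernels.
2. Identify these kernels as polynomials in $P$, using a path-counting recurrence.
3. Solve the recurrence with Chebyshev polynomials of the second kind, and deduce an $\ell^2$ bound.
4. Obtain a central limit theorem for the distance from the root of the tree, which is a reflected walk.
5. Prove a matching lower bound by a separate confinement argument.

Hermon [7], under an extra assumption on short cycles, and Ozawa [14] gave other proofs of cutoff, which do not give the profile. Altschuler [1] recently extended the profile to long-range expanders, using the covering tree and an entropy estimate for the nonbacktracking walk.

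### What is new

The main contribution is the proof of Theorem 1 in Section 2. We expand $\lambda^t$ by the binomial theorem and discard the terms of degree at most $r$, where $r$ is slightly *below* $\log_qn$. The discarded terms affect only a ball containing a small fraction of the vertices, so we never need their signs or sizes. What remains is nearly constant, and the constant is a binomial tail probability.

This removes ingredients 1, 2 and 5. Ingredient 3 becomes the summation of a geometric series, and ingredient 4 becomes the de Moivre–Laplace theorem.

The method also gives a sharper result, which to my knowledge is new.

**Theorem 2.** *For every $\varepsilon\in(0,1)$ and every $d$-regular non-bipartite Ramanujan graph,*
$$
t_{\rm mix}(\varepsilon)=\frac d{d-2}\,L+\frac{z_\varepsilon}{c_d}\sqrt L-\frac{d}{2(d-2)}\log_qL+O_{d,\varepsilon}(1).
$$
*The same formula holds for the mixing time from each individual vertex.*

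Section 3 proves Theorem 2. Section 4 treats bipartite, random regular and weakly Ramanujan graphs. Neither section is needed for Theorem 1.

### Sources of the ideas

Identity (2) below is the Chebyshev expansion behind Carne's transmutation formula [3], rescaled by $\rho$. Truncating it is a classical way to approximate monomials [13]. The fact that a polynomial of degree $r$ in $P$ vanishes beyond distance $r$ underlies the distance and volume bounds in [11, 4, 12, 1]. The new observation is that these facts alone determine the total variation profile.

## 2. Proof of Theorem 1

Let $S_t$ be a sum of $t$ independent steps, each equal to $+1$ with probability $q/d$ and to $-1$ with probability $1/d$. A step has mean $v$ and variance $1-v^2=\rho^2$. For integers $t,r\ge0$, put
$$
p_k=\mathbb P(S_t=k),\qquad m=\max_kp_k,\qquad a=\mathbb P(|S_t|\le r).
$$
Vector norms are taken with respect to counting measure.

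**Step 1: a polynomial.** Substitute $\lambda=\frac{\sqrt q}{d}(z+z^{-1})$. The binomial theorem gives
$$
\lambda^t=\sum_{k=-t}^t w_kz^k,\qquad\text{where}\quad w_k=w_{-k}=p_k\,q^{-k/2}. \tag{2}
$$
Indeed, for $k=2j-t$ we have $w_k=\binom tjq^{t/2}d^{-t}$ and $p_k=\binom tjq^jd^{-t}$, and for other $k$ both vanish.

For $k\ge1$, the expression $z^k+z^{-k}$ is a polynomial of degree $k$ in $z+z^{-1}$. Therefore
$$
H(\lambda)=\sum_{|k|>r}w_kz^k
$$
is a polynomial in $\lambda$, and $\lambda^t-H(\lambda)$ has degree at most $r$.

Taking $z=\sqrt q$ gives $\lambda=1$, so $H(1)=\sum_{|k|>r}p_k=1-a$. Every $\lambda\in[-\rho,\rho]$ comes from some $z$ with $|z|=1$, so for these $\lambda$,
$$
|H(\lambda)|\le2\sum_{k>r}p_kq^{-k/2}\le\frac{2m\,q^{-r/2}}{\sqrt q-1}\le5m\,q^{-r/2}. \tag{3}
$$

**Step 2: apply it to $P$.** Let $B$ be the ball of radius $r$ about $x$. Then
$$|B|\le1+d\,\frac{q^r-1}{q-1}\le3q^r.$$
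A polynomial in $P$ of degree at most $r$ has $(x,y)$ entry zero when $y\notin B$. Hence $P^t(x,y)=H(P)(x,y)$ for such $y$.

Set $f=H(P)(\delta_x-\pi)$. Since $P$ is symmetric and $H(P)\pi=(1-a)\pi$,
$$
\frac1n-P^t(x,y)=\frac an-f(y)\qquad\text{for }y\notin B. \tag{4}
$$
The vector $\delta_x-\pi$ is orthogonal to the constants and has $\ell^2$ norm at most $1$. So (3) and the Ramanujan hypothesis give
$$
\|f\|_2\le5m\,q^{-r/2}. \tag{5}
$$

Now compare each of the $n$ terms in (1) with $a/n$. For $y\in B$, they differ by at most $1/n$, because both lie in $[0,1/n]$. For $y\notin B$, they differ by at most $|f(y)|$, by (4). Summing over $y$ and using $\|f\|_1\le\sqrt n\,\|f\|_2$, we obtain
$$
\boxed{\ \big|D_x(t)-\mathbb P(|S_t|\le r)\big|\ \le\ \frac{3q^r}{n}+5m\sqrt{\frac n{q^r}}\ } \tag{6}
$$

**Step 3: take the limit.** Let $t$ be as in the theorem. Fix an integer $K\ge0$ and take $r=\lfloor L\rfloor-K$. As $n\to\infty$,
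$$
\frac{r-vt}{\rho\sqrt t}\to-c_d\,s,\qquad\frac{-r-vt}{\rho\sqrt t}\to-\infty .
$$
The de Moivre–Laplace theorem says that $(S_t-vt)/(\rho\sqrt t)$ converges in law to $Z$. Thus $\mathbb P(|S_t|\le r)\to\mathbb P(Z>c_ds)$. Also $m\to0$, because $Z$ has no atoms. Since $q^K\le n/q^r\le q^{K+1}$, inequality (6) yields
$$
\limsup_{n\to\infty}\ \max_x\big|D_x(t)-\mathbb P(Z>c_ds)\big|\le3q^{-K}.
$$
Letting $K\to\infty$ proves the theorem. $\qquad\blacksquare$

## 3. Proof of Theorem 2

We use the Berry–Esseen theorem [5, §XVI.5] in the form
$$
\sup_{b\in\mathbb R}\Big|\mathbb P(S_t\le b)-\mathbb P\Big(Z\le\frac{b-vt}{\rho\sqrt t}\Big)\Big|\le\frac{C_d}{\sqrt t}. \tag{7}
$$
In particular, $m\le2C_d/\sqrt t$.

**A sharper form of (6).** Keep the notation of Section 2 and suppose $a>0$. Let $\mathbb E_\pi$ denote the average over vertices, and set
$$
g=nf,\qquad u(y)=\big(1-nP^t(x,y)\big)_+ .
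$$
Since $f$ is orthogonal to the constants, $\mathbb E_\pi g=0$. Hence $D_x(t)-a=\mathbb E_\pi[u-a+g]$. We bound the integrand in two cases.

- Outside $B$, (4) gives $u=(a-g)_+$. So $u-a+g=(g-a)_+$, which lies in $[0,g^2/a]$.
- On $B$, we have $|u-a+g|\le1+|g|\le2+g^2/a$.

By (5), $\mathbb E_\pi g^2=n\|f\|_2^2\le25m^2n/q^r$. Therefore
$$
|D_x(t)-a|\le\frac{6q^r}n+\frac{25m^2}{a}\cdot\frac n{q^r}. \tag{8}
$$

**Choice of radius.** Put
$$t_0=\frac{L-\frac12\log_qL}{v},\qquad r=\lfloor vt_0\rfloor,$$
so that $q^{-1}L^{-1/2}\le q^r/n\le L^{-1/2}$. Fix $M>0$ and consider integer times $t=t_0+s\sqrt L$ with $|s|\le M$. We may assume that $n$ is large. Implied constants below depend only on $d$ and $M$.

We have $r-vt=-vs\sqrt L+O(1)$ and $\sqrt t=\sqrt{L/v}+O(1)$. Hence
$$
\frac{r-vt}{\rho\sqrt t}=-c_ds+O(L^{-1/2}).
$$
By Chebyshev's inequality, $\mathbb P(S_t<-r)=O(1/L)$. So (7) gives
$$a=\mathbb P(Z>c_ds)+O(L^{-1/2}).$$
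In particular, $a$ is bounded away from zero. Since $m^2=O(1/L)$, both terms on the right of (8) are $O(L^{-1/2})$. Thus, uniformly in $x$ and in $|s|\le M$,
$$
D_x\big(t_0+s\sqrt L\big)=\mathbb P(Z>c_ds)+O(L^{-1/2}). \tag{9}
$$

**Inversion.** Take $M=|z_\varepsilon|/c_d+1$ and $\tau=t_0+z_\varepsilon\sqrt L/c_d$. The normal density is bounded below on compact sets. So for a sufficiently large constant $C=C(d,\varepsilon)$ and all large $n$, (9) gives
$$
D_x(\lfloor\tau-C\rfloor)>\varepsilon>D_x(\lceil\tau+C\rceil)\qquad\text{for every }x.
$$
As $D_x$ is nonincreasing, the mixing time from every vertex is $\tau+O_{d,\varepsilon}(1)$. $\qquad\blacksquare$

## 4. Extensions

### Bipartite Ramanujan graphs

Suppose $G$ is connected and bipartite, with all eigenvalues other than $\pm1$ in $[-\rho,\rho]$. Let $\pi_0$ be uniform on the side containing $x$, and $\pi_1$ uniform on the other side.

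All monomials of $H$ have degree congruent to $t$ modulo $2$, so $H(P)\pi_0=(1-a)\pi_{t\bmod2}$. The vector $\delta_x-\pi_0$ has $\ell^2$ norm at most $1$ and is orthogonal to the eigenvectors for $\pm1$. Take $f=H(P)(\delta_x-\pi_0)$, and sum only over the support of $\pi_{t\bmod2}$.

This gives (6) and (8) with $n/2$ in place of $n$. Both theorems therefore hold for the distance to $\pi_{t\bmod2}$. In particular, we recover the bipartite profile of [9, §3.3].

### Random regular graphs

Suppose the nontrivial eigenvalues satisfy $|\lambda|\le\rho\cosh\theta$ for some $\theta\ge0$. Each then comes from a $z$ with $e^{-\theta}\le|z|\le e^\theta$. So the bounds in (3) hold at these eigenvalues with an extra factor $e^{\theta t}$, and Step 2 gives
$$
|D_x(t)-a|\le\frac{3q^r}n+2e^{\theta t}\sqrt n\sum_{k>r}p_kq^{-k/2}. \tag{10}
$$

If $\theta=O(1/\log n)$, the extra factor is bounded at all the times considered above. Hence Theorems 1 and 2 hold, with the same proofs, whenever the nontrivial eigenvalues satisfy $|\lambda|\le\rho+O((\log n)^{-2})$.

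Huang and Yau [8] proved that for fixed $d\ge3$ there is $c>0$ with the following property. With probability tending to one, all nontrivial eigenvalues of a uniformly random $d$-regular graph satisfy $|\lambda|\le\rho+O(n^{-c})$. So Theorem 2 also holds with high probability for random regular graphs, which refines the estimate of [10] for simple random walk.

### Weakly Ramanujan graphs

Now assume only that $\theta=o(1)$. Fix a positive $\beta\ne1$ and an integer $K\ge0$. Set
$$t=\lfloor\beta L/v\rfloor,\qquad r=\lfloor L\rfloor-K,\qquad\eta=|\beta-1|/2.$$

For $r<k\le(1+\eta)L$ we have $|k-vt|\ge\eta L-O(1)$. Hoeffding's bound $p_k\le e^{-(k-vt)^2/(2t)}$ then gives $p_k=O(n^{-c})$ for some $c>0$. Using $p_k\le1$ for larger $k$, we get
$$
\sqrt n\sum_{k>r}p_kq^{-k/2}=O\big(n^{-c}+n^{-\eta/2}\big).
$$
Since $e^{\theta t}=n^{o(1)}$, the last term of (10) tends to zero.

By the law of large numbers, $a\to1$ if $\beta<1$, and $a\to0$ if $\beta>1$. Letting $K\to\infty$ shows that $D_x(t)$ has the same limits, uniformly in $x$. This is cutoff at time $\frac d{d-2}L$, which is [9, Theorem 4].

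## References

1. D. J. Altschuler, *Long-range expanders: construction and cutoff*, arXiv:2609.14945 (2026).
2. C. Bordenave and H. Lacoin, *Cutoff at the entropic time for random walks on covered expander graphs*, J. Inst. Math. Jussieu 21 (2022); arXiv:1812.06769.
3. T. K. Carne, *A transmutation formula for Markov chains*, Bull. Sci. Math. 109 (1985), 399–405.
4. F. R. K. Chung, V. Faber and T. A. Manteuffel, *An upper bound on the diameter of a graph from eigenvalues associated with its Laplacian*, SIAM J. Discrete Math. 7 (1994), 443–457.
5. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
6. K. Golubev and A. Kamber, *Cutoff on graphs and the Sarnak–Xue density of eigenvalues*, European J. Combin. 104 (2022); arXiv:1905.11165.
7. J. Hermon, *Cutoff for Ramanujan graphs via degree inflation*, Electron. Commun. Probab. 22 (2017), no. 45.
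8. J. Huang and H.-T. Yau, *Spectrum of random $d$-regular graphs up to the edge*, Comm. Pure Appl. Math. 77 (2024).
9. E. Lubetzky and Y. Peres, *Cutoff on all Ramanujan graphs*, Geom. Funct. Anal. 26 (2016), 1190–1216; arXiv:1507.04725.
10. E. Lubetzky and A. Sly, *Cutoff phenomena for random walks on random regular graphs*, Duke Math. J. 153 (2010), 475–510.
11. A. Lubotzky, R. Phillips and P. Sarnak, *Ramanujan graphs*, Combinatorica 8 (1988), 261–277.
12. E. Nestoridi and P. Sarnak, *Bounded cutoff window for the non-backtracking random walk on Ramanujan graphs*, arXiv:2103.15176 (2021).
13. D. J. Newman and T. J. Rivlin, *Approximation of monomials by lower degree polynomials*, Aequationes Math. 14 (1976), 451–455.
14. N. Ozawa, *An entropic proof of cutoff on Ramanujan graphs*, Electron. Commun. Probab. 25 (2020); arXiv:2009.00837.
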